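\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Lem}[Thm]{\indent Lemma}
\newtheorem{Cor}[Thm]{\indent Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{\indent Definition}
\newtheorem{Rem}[Thm]{\indent Remark}
\newtheorem{Exs}[Thm]{\indent Examples}
\newtheorem{Cons}[Thm]{\indent Construction}
\renewcommand{\qedsymbol}{\textbf{q.e.d.}}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\imm}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
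\newcommand{\id}{\mathrm{id}}
\newcommand{\Mgm}{M_{gm}}
\newcommand{\Mcgm}{M_{gm}^c}
\newcommand{\longto}{\longrightarrow}

\begin{document}

\title{Geometric realization of\\ absolute intersection cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that absolute intersection cohomology of every smooth complex variety
is the intersection cohomology of a compactification by even-dimensional cells,
answering a question of Wildeshaus, and we determine the least possible
dimension of the boundary. We also construct the absolute intersection motive
of every smooth threefold in characteristic zero.
\end{abstract}

\bigskip

\noindent {\footnotesize Math.\ Subj.\ Class.\ (2020) numbers: 55N33
(14C15, 14C25, 14C30, 14F43, 32S60).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Fix a smooth complex variety $X$ of pure dimension $d \ge 1$. The only weight
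that the mixed Hodge structures $H^n_c(X)$ and $H^n(X)$ can share is $n$. Write
\[
u_n : \Gr^W_n H^n_c(X) \longto \Gr^W_n H^n(X)
\]
for the map induced in that weight. In \cite{W}, Wildeshaus introduced
\emph{absolute intersection cohomology}. It comes with a factorization
\[
H^n_c(X) \stackrel{i}{\longto} H^n_{!*}(X) \stackrel{\pi}{\longto} H^n(X)
\]
of the canonical map, and his main theorem on it \cite[Thm.~3.8]{W} states that
\[
H^n_{!*}(X) \cong \CH(u_n) := \ker(u_n) \oplus \imm(u_n) \oplus \coker(u_n) \; .
\]
This description leaves open whether $\CH(u_n)$ is the cohomology of a
geometric object. Two candidates are proposed in \cite{W}: a compact space
$X^{!*} \supset X(\BC)$ with strata of even dimension, and a Chow motive
$M^{!*}(X)$. \\

Our main result (Theorem~\ref{3B}) is that \emph{the space $X^{!*}$ exists for
every $X$}. It is a compact pseudomanifold, obtained from $X(\BC)$ by adding
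finitely many open cells of even dimension, and there are isomorphisms
\[
IH^n(X^{!*}) \cong H^n_{!*}(X)
\]
respecting the factorizations. This answers \cite[Question~5.1]{W}
affirmatively. We also find the optimal size of the boundary
(Theorem~\ref{3C}): one can arrange for $X^{!*} - X(\BC)$ to be of real
dimension $\le 2e$ if and only if boundary cohomology $\partial H^n(X)$ is of
weights $\le n$ for all $n \le d-e-1$. The case $e=0$ is Wildeshaus's criterion
for the one-point compactification \cite[Thm.~5.7]{W}. As far as we know, that
criterion and the examples of \cite[Sect.~5]{W} were the only previous results
on the question. \\

The motive $M^{!*}(X)$ was known to exist when the boundary motive of $X$ is
built from finite dimensional Chow motives, and in the examples of
\cite[Sect.~4]{W}. Among the latter are the complements $X = Y - Z$ in a smooth
and proper $Y$, where $2 \dim Z < d$, or where $Z$ is smooth and geometrically
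connected with $2 \dim Z = d$. We show (Theorem~\ref{4D}) that $M^{!*}(X)$
exists, and has the expected realization, whenever $2 \dim Z \le d+1$. This
covers \emph{all} $X$ of dimension at most three. We do not prove the motivic
statement for arbitrary $X$. We show instead that it would imply the standard
conjecture of Lefschetz type, and that the case $d=4$ would already imply that
conjecture for all threefolds (Proposition~\ref{4E}).

The intersection motive of a singular proper threefold, for which see the work
of Rastogi and Vaish \cite{RV}, is a different object, as it depends on an
algebraic compactification. For instance, $H^*_{!*}(\BA^3)$ is the cohomology
of the six-sphere, hence not the intersection cohomology of a projective
variety. \\

Section~\ref{1} prepares the topology. Its essential ingredient is the use of
\emph{irreducible cycles} and their regular neighbourhoods. This idea is due to
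Siegel \cite{Si}, who employed it for surgery in the middle dimension of Witt
spaces; see also \cite{Fr1}. \\

Section~\ref{2} develops a surgery below the middle dimension. Its handles are
products of a disc with the cone on a space of odd dimension. Each of them
kills exactly one intersection homology class, and adds exactly one cell, of
even dimension. We deduce that every graded Lagrangian of the homology of a
closed, connected, oriented manifold of odd dimension, which is zero in degree
zero, is the kernel of the map to the intersection homology of a filling by
such cells (Theorem~\ref{2E}). \\

Section~\ref{3} applies this to the Lagrangian given by the weight filtration
of boundary cohomology. Section~\ref{4} is devoted to the motive. It also
settles the problem raised in \cite[Rem.~3.12]{W} (Corollary~\ref{4C}). \\

{\bf Notation and conventions}: Schemes are separated and of finite type over
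the base field. References to \cite{W} follow the numbering of the arXiv
version. In Sections~\ref{1} and \ref{2}, coefficients are rational, and we work
in the piecewise linear (PL) category \cite{RS}, except that the word
``homeomorphism'' on its own has its topological meaning. We write $cA$ and
$c^\circ A$ for the closed and the open cone on $A$, and $\Sigma A = \BS^0 * A$
for its suspension; thus $c\emptyset$ is a point and $\Sigma\emptyset = \BS^0$.
The PL disc $[-1,1]^m$ is denoted by $D^m$, and its boundary by $\BS^{m-1}$.
A \emph{Lagrangian} is a graded subspace equal to its own orthogonal.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Even spaces}
\label{1}

\begin{Def} \label{1A}
An \emph{even space} of dimension $n$ is a polyhedron $A$, with a finite
filtration $A = A^0 \supset A^1 \supset \ldots \supset \emptyset$ by closed
sub-polyhedra, such that:
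\begin{enumerate}
\item[(1)] $A_{reg} := A - A^1$ is dense, and is an oriented PL manifold of
dimension $n$ without boundary.
\item[(2)] For $c \ge 1$, every point of $A^c - A^{c+1}$ has an open
neighbourhood PL isomorphic to $\BR^{n-2c} \times c^\circ \Gamma$, where
$\Gamma$ is a non-empty, compact, connected even space of dimension $2c-1$, and
where $A^l$ corresponds to $\BR^{n-2c} \times c^\circ \Gamma^l$ for $l \le c$.
\end{enumerate}
The \emph{strata} are the connected components of the $A^c - A^{c+1}$. An
\emph{even space with boundary} is a filtered polyhedron $U$ with a closed
sub-polyhedron $\partial U$, such that $U - \partial U$ and $\partial U$ are
even spaces, and $\partial U$ has a collar respecting the filtrations.
\end{Def}

These are the oriented, normal PL stratified pseudomanifolds whose strata are of
even codimension; the dimension $n$ may be odd. Since the links $\Gamma$ are
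connected, $A_{reg}$ is connected whenever $A$ is.

Write $IH_*$ for intersection homology of middle perversity. Besides excision,
the usual exact sequences and invariance under stratum preserving homotopy
equivalences, we shall use the following facts \cite{GM1,GM2,Fr2}.
\begin{enumerate}
\item[(A)] A PL $q$-cycle $\xi$ is allowable if
$\dim (|\xi| \cap A^c) \le q-c-1$ for all $c \ge 1$. For $O \subset A$ open, the
dual $IH^q(O)$ of $IH_q(O)$ equals $H^q(O,\CI)$. Here, $\CI$ is the intersection
complex, normalized to be $\BQ$ on $A_{reg}$. On $A^c - A^{c+1}$, $c \ge 1$, its
cohomology sheaves lie in degrees $\le c-1$.
\item[(B)] Let $\Lambda$ be a compact even space of dimension $2r-1$. Then the
group $IH_{q+1}(c\Lambda,\Lambda)$ is zero for $q < r$, and maps isomorphically
to $IH_q(\Lambda)$ for $q \ge r$.
\item[(C)] Let $U$ be a compact even space with boundary, of dimension $n$. The
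intersection pairing identifies $IH_q(U,\partial U)$ with the dual of
$IH_{n-q}(U)$, compatibly with inclusions of codimension zero. Hence the radical
of the pairing on $IH_*(U)$ is the image of $IH_*(\partial U)$, and the kernel of
$IH_*(\partial U) \to IH_*(U)$ is a Lagrangian.
\end{enumerate}

We need to know that the boundary of a regular neighbourhood is again an even
space. This rests on the cancellation of suspensions, due to Armstrong and
Morton \cite{Ar,Mo}. We include the proof, since we use it for \emph{families},
\emph{i.e.}, for chains $B = (B^0 \supset \ldots \supset B^c)$ of possibly empty
compact polyhedra. Families are suspended member by member.

\begin{Lem} \label{1B}
If the families $\Sigma B$ and $\Sigma C$ are PL isomorphic, then so are $B$
and $C$.
\end{Lem}

\begin{proof}
We use induction on the dimension, the empty case being trivial. Write
$B \cong \Sigma^a B_0$ and $C \cong \Sigma^b C_0$, where neither $B_0$ nor $C_0$
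is isomorphic to a suspension. We may assume $a \le b$. The image $y$ of a pole
of $\Sigma B$ belongs to all members of $\Sigma C \cong \BS^b * C_0$, and its
link is isomorphic to $B$. If $y \in \BS^b$, then this link is isomorphic to $C$.
Otherwise it is a $(b+1)$-fold suspension. By induction we could then cancel $a$
suspensions, and $B_0$ would be a suspension, which is excluded.
\end{proof}

Let $P$ be a closed sub-polyhedron of a compact even space $A$ of dimension $n$.
Triangulate $A$ so that the $A^c$ are sub-complexes and $P$ is a full
sub-complex. Let $\phi : A \to [0,1]$ be the simplicial map with
$\phi^{-1}(0) = P$. We call $R := \phi^{-1}[0,\frac12]$ a \emph{regular
neighbourhood} of $P$.

\begin{Lem} \label{1C}
(a)~With the induced filtration, $R$ is an even space with boundary
$E := \phi^{-1}(\frac12)$. The inclusion of $E$ extends to an open PL embedding
$E \times \BR \subset A$ respecting the filtrations. \\[0.1cm]
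(b)~$IH^q(R) = H^q(P,\CI)$ for all $q$. \\[0.1cm]
(c)~If $P$ is non-empty, connected and of dimension $\le n-2$, then $E$ is
non-empty and connected.
\end{Lem}

\begin{proof}
Every simplex is the join of its faces over $0$ and over $1$. This gives a
homeomorphism $\phi^{-1}(0,1) \cong E \times (0,1)$ over $(0,1)$, and also a PL
bicollar of $E$. Both are compatible with the simplices, hence with the
filtrations.

Let $x \in E \cap (A^c - A^{c+1})$. Because of the bicollar, $n - 2c \ge 1$, and
the link of $x$ in $(A^0,\ldots,A^c)$ is the suspension of its link in
$(E^0,\ldots,E^c)$. It is also isomorphic to $\Sigma^{n-2c}\Gamma$, with
$\Gamma$ as in Definition~\ref{1A} ($\Gamma = \emptyset$ if $c=0$). By
Lemma~\ref{1B}, the link in $E$ is $\Sigma^{n-2c-1}\Gamma$. Thus $E$ is
isomorphic to $\BR^{n-1-2c} \times c^\circ\Gamma$ near $x$. This proves (a).

The sets $\phi^{-1}[0,t)$, $0 < t < 1$, form a fundamental system of
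neighbourhoods of $P$, and their inclusions induce isomorphisms on $IH^*$. This
proves (b).

In the situation of (c), the even space $R - E$ is connected, as it retracts by
deformation onto $P$. Its regular part is thus a connected manifold, which stays
connected and non-empty when $P$ is removed. The resulting set is dense in
$E \times (0,\frac12)$.
\end{proof}

The next statement is a variant of Siegel's construction of irreducible cycles
\cite{Si}.

\begin{Prop} \label{1D}
Let $A$ be a compact, connected even space of dimension $n$. Let $r \ge 2$ with
$2r \le n$, and $0 \ne \alpha \in IH_r(A)$. Then there is a regular
neighbourhood $R \subset A$ with non-empty, connected boundary, such that
$IH_q(R) = 0$ for $q > r$, and such that $IH_r(R)$ maps isomorphically onto
$\BQ\alpha$.
\end{Prop}

\begin{proof}
Represent a non-zero multiple of $\alpha$ by an allowable cycle
$\xi = \sum_\sigma a_\sigma \sigma$. Here, the $\sigma$ are distinct oriented
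$r$-simplices of a triangulation compatible with the filtration, and the
$a_\sigma$ are positive integers. The interiors of the $\sigma$ lie in the
connected manifold $A_{reg}$. Choose an open PL ball $\Omega \subset A_{reg}$
meeting all of them, and an $r$-disc $D_\sigma \subset \Omega$ in the interior
of each $\sigma$. Let $P_0$ be the complement in $|\xi|$ of the interiors of
these discs.

Let $G$ be an oriented $r$-sphere from which the interiors of
$\sum_\sigma a_\sigma$ disjoint discs are removed. Form the polyhedron
$Q = P_0 \cup G$ by identifying $a_\sigma$ of the boundary spheres of $G$ with
$\partial D_\sigma$, for each $\sigma$, in such a way that
$\partial [G] = \sum_\sigma a_\sigma \partial D_\sigma$. The polyhedron $Q$ is
connected. Since $r \ge 2$, an $r$-cycle on $Q$ has a constant coefficient $t$ on
$G$, and a constant coefficient on each $\sigma - D_\sigma$. The cycle condition
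along $\partial D_\sigma$ forces the latter to be $t a_\sigma$. Hence $H_r(Q)$ is
the line generated by
\[
\eta := \xi - \sum_\sigma a_\sigma D_\sigma + [G] \; .
\]
Extend the inclusion of $P_0$ to a PL map $f : Q \to A$ with
$f(G) \subset \Omega$. By general position in $\Omega$ \cite[Thm.~5.4]{RS}, we
may assume that $f$ is non-degenerate, and that its singular set is of dimension
$\le 2r-n \le 0$ outside $P_0$. Thus $P := f(Q)$ is obtained from $Q$ by
identifying finitely many points. As $r \ge 2$, the group $H_r(P)$ is the line
generated by $f_*\eta$. The difference $f_*\eta - \xi$ is a cycle in $\Omega$,
and bounds there. So $f_*\eta$ is allowable, and has the same class as $\xi$.

Let $R$ be a regular neighbourhood of $P$. Its boundary is non-empty and
connected by Lemma~\ref{1C}~(c). Put $P^c := P \cap A^c$. For $c \ge 1$, this
equals $|\xi| \cap A^c$. By (A), the group $H^q_c(P^c - P^{c+1},\CI)$ vanishes
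for
\[
q > (r-c-1) + (c-1) = r-2 \; .
\]
Hence $H^q(P^1,\CI) = 0$ for $q \ge r-1$. The same holds for $H^q(P^1,\BQ)$,
since $\dim P^1 \le r-2$. For $q \ge r$, we get
\[
IH^q(R) = H^q(P,\CI) \cong H^q_c(P - P^1,\BQ) \cong H^q(P,\BQ) \; .
\]
Therefore $IH_q(R)$ is zero for $q > r$, and of dimension one for $q = r$. In the
latter degree, it contains the class of $f_*\eta$, whose image in $IH_r(A)$
generates $\BQ\alpha$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Surgery}
\label{2}

According to (B), the cone on a space $\Lambda$ of dimension $2r-1$ kills
\[
IH_{\ge r}(\Lambda) := \bigoplus_{q \ge r} IH_q(\Lambda) \; ,
\]
and nothing else. We therefore look for such a $\Lambda$, with a product
neighbourhood, which carries a given class and no other class of degree $\ge r$.

\begin{Prop} \label{2A}
Let $A$ be a compact, connected even space of dimension $n$. Let $r \ge 1$ be
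such that $m := n-2r+1 \ge 2$, and $0 \ne \alpha \in IH_r(A)$. Then there are a
compact, connected even space $\Lambda$ of dimension $2r-1$, and an open PL
embedding $\Lambda \times \BR^m \subset A$ respecting the filtrations, with the
following properties.
\begin{enumerate}
\item[(1)] The image of $IH_{\ge r}(\Lambda)$ in $IH_*(A)$ equals $\BQ\alpha$.
\item[(2)] For $0 \ne s \in \BR^m$, a class in
$IH_{\ge r}(\Lambda \times \{s\})$ which vanishes in $A$ already vanishes in
$A - \Lambda \times \{0\}$.
\end{enumerate}
\end{Prop}

\begin{proof}
Allowable $1$-cycles lie in $A_{reg}$, which is a connected, oriented manifold of
dimension $\ge 3$. So if $r=1$, then a non-zero multiple of $\alpha$ is
represented by an embedded circle $\Lambda \subset A_{reg}$, and this circle has
a product neighbourhood. Both properties are then clear.

Let $r \ge 2$, and put $(E_n,\alpha_n) := (A,\alpha)$. For
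$l = n, n-1, \ldots, 2r$ in turn, we apply Proposition~\ref{1D} to
$(E_l,\alpha_l)$. This gives $R_l \subset E_l$, and a generator $\rho_l$ of
$IH_r(R_l)$ mapping to $\alpha_l$. We put $E_{l-1} := \partial R_l$, a compact,
connected even space of dimension $l-1$. We then choose a lift
$\alpha_{l-1} \in IH_r(E_{l-1})$ of $\rho_l$, as follows.

For $l \ge 2r+1$, the group $IH_r(R_l,E_{l-1})$ is dual to $IH_{l-r}(R_l) = 0$,
so lifts exist. If $l > 2r+1$, take any of them.

For $l = 2r+1$, take a lift of self intersection zero. If $r$ is odd, then every
lift has this property. If $r$ is even, let $\alpha'$ be any lift. It does not
belong to the kernel of $IH_r(E_{2r}) \to IH_r(R_{2r+1})$, which is its own
orthogonal by (C). So that kernel contains a class $\nu$ with
$\alpha' \cdot \nu = 1$ and $\nu \cdot \nu = 0$, and we put
\[
\alpha_{2r} := \alpha' - \tfrac12 (\alpha' \cdot \alpha') \, \nu \; .
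\]

For $l = 2r$, we now have
$\rho_{2r} \cdot \rho_{2r} = \alpha_{2r} \cdot \alpha_{2r} = 0$. As $\rho_{2r}$
generates $IH_r(R_{2r})$, it lies in the radical of the intersection pairing. By
(C), it lifts to the boundary.

Put $\Lambda := E_{2r-1}$. Composing the bicollars of Lemma~\ref{1C}~(a), we get
\[
\Lambda \times \BR \times \BR^{m-1} \subset E_{2r} \times \BR^{m-1} \subset A \; .
\]
The map $IH_{\ge r}(\Lambda) \to IH_*(A)$ is the composition of the surjection
onto $IH_{\ge r}(R_{2r}) = \BQ\rho_{2r}$ with the isomorphism of this line onto
$\BQ\alpha$. This proves (1). It also shows that a class in
$IH_{\ge r}(\Lambda)$ which vanishes in $A$ vanishes in $R_{2r}$. For
$0 \ne s' \in \BR^{m-1}$, the set $R_{2r} \times \{s'\}$ is disjoint from
$\Lambda \times \{0\}$. This proves (2) for $s = (0,s')$, hence for all $s$,
since $\BR^m - \{0\}$ is connected.
\end{proof}

For the rest of this section, fix $d \ge 1$, and a non-empty, compact, connected
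even space $L$ of dimension $2d-1$.

\begin{Def} \label{2B}
A \emph{good cobordism} from $L$ to $A$ is a compact even space $U$ of dimension
$2d$, with boundary $L \sqcup A$, where $A$ is non-empty and connected, such that
\begin{enumerate}
\item[(1)] the intersection pairing on $IH_*(U)$ is zero,
\item[(2)] the map $IH_q(A) \to IH_q(U)$ is surjective for $q \le d-1$.
\end{enumerate}
\end{Def}

\begin{Cons} \label{2C}
Let $U$ be a good cobordism from $L$ to $A$. Let $1 \le r \le d-1$ and
$0 \ne \omega \in IH_r(U)$. Lift $\omega$ to $\alpha \in IH_r(A)$, and choose
$\Lambda \times \BR^m \subset A$ as in Proposition~\ref{2A}; here, $m = 2d-2r$.
Put
\[
U' := U \cup_{\Lambda \times D^m} (c\Lambda \times D^m) \; .
\]
Writing $O := \Lambda \times (D^m - \BS^{m-1})$ and $A_0 := A - O$, put also
\[
A' := A_0 \cup_{\Lambda \times \BS^{m-1}} (c\Lambda \times \BS^{m-1}) \; .
\]
Let $v$ be the vertex of $c\Lambda$. The handle $c\Lambda \times D^m$ is filtered
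as in Definition~\ref{1A}, with $\{v\} \times D^m$ in codimension $2r$, and it is
oriented compatibly with $U$. Near $\Lambda \times D^m$, the construction is the
product of $\Lambda$ with the attachment of $D^m \times [0,1)$ to the half space
$\BR^m \times (-\infty,0]$. The latter attachment yields a PL manifold with
boundary. Hence, just as for ordinary handles, $U'$ is an even space with
boundary $L \sqcup A'$. Since $m \ge 2$, the spaces $A_0$ and $A'$ are connected.
\end{Cons}

\begin{Prop} \label{2D}
(a)~The kernel of $IH_*(U) \to IH_*(U')$ equals $\BQ\omega$. This map is
surjective in degrees $\le r$. \\[0.1cm]
(b)~$U'$ is a good cobordism from $L$ to $A'$. \\[0.1cm]
(c)~The cell $\{v\} \times (D^m - \BS^{m-1})$ is a closed stratum of $U' - A'$.
Its complement is homeomorphic to $U - A$, by a homeomorphism which respects the
filtrations and is the identity near $L$.
\end{Prop}

\begin{proof}
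By excision, $IH_{q+1}(U',U) = IH_{q+1}(c\Lambda,\Lambda)$. By (B), this group is
zero for $q < r$. For $q \ge r$, it equals $IH_q(\Lambda)$, and the boundary map
to $IH_q(U)$ is induced by the inclusion. So (a) follows from
Proposition~\ref{2A}~(1).

For (b), we first show that
\[
IH_*(U) \oplus IH_*(A') \longto IH_*(U') \tag{$\ast$}
\]
is surjective. Let $x \in IH_{q+1}(U')$; by (a), we may assume $q \ge r$. The
image of $x$ in $IH_{q+1}(U',U)$ corresponds to a class $\beta \in IH_q(\Lambda)$
which vanishes in $U$. The image of $\beta$ in $IH_*(A)$ is a multiple of
$\alpha$, hence zero, because $\omega \ne 0$. Fix $s \in \BS^{m-1}$, and consider
the maps of pairs
\[
(c\Lambda,\Lambda) \times \{s\} \longto (A',A_0) \longto (U',U) \; .
\]
The first sends $\beta$ to a class in $IH_{q+1}(A',A_0)$, whose boundary is the
image of $\beta \times \{s\}$ in $IH_q(A_0) = IH_q(A - \Lambda \times \{0\})$.
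This image is zero by Proposition~\ref{2A}~(2). So the class lifts to
$y \in IH_{q+1}(A')$. Now $x$ and $y$ have the same image in $IH_{q+1}(U',U)$,
which proves that $(\ast)$ is surjective.

Classes coming from $A'$ lie in the radical of the pairing on $IH_*(U')$, and
classes coming from $U$ pair to zero among themselves. This gives
property~\ref{2B}~(1). Next, let $q \le d-1$. By (C), the map
\[
IH_q(A) \longto IH_q(A,A_0) = IH_q(\Lambda \times D^m, \Lambda \times \BS^{m-1})
\]
is the transpose of $IH_{2d-1-q}(\Lambda) \to IH_{2d-1-q}(A)$. The latter is zero
by Proposition~\ref{2A}~(1), since $2d-1-q \ge d > r$. Thus $IH_q(A_0)$ surjects
onto $IH_q(A)$, hence onto $IH_q(U)$. As $A_0 \subset A'$,
property~\ref{2B}~(2) follows from the surjectivity of $(\ast)$.

The first claim of (c) holds by construction. For the second, choose a collar
$A \times [-1,0]$ of $A = A \times \{0\}$ in $U$, disjoint from $L$. The
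complement in question is obtained from $U - A$ by replacing $A \times [-1,0)$
with
\[
\{ (x,t) \in A \times \BR \; , \; -1 \le t < h(x) \} \; ,
\]
where $h$ is the characteristic function of the open set $O$. Fix a metric on
$A$. The continuous functions
\[
h_l(x) := \min \bigl( 1, \, l \cdot \mathrm{dist}(x,A_0) \bigr) - \frac{1}{l+1}
\; , \quad l \ge 0 \; ,
\]
increase strictly from $h_0 = -1$, and converge pointwise to $h$. Map each
interval $[h_l(x),h_{l+1}(x)]$ affinely onto $[-\frac{1}{l+1},-\frac{1}{l+2}]$.
This defines the homeomorphism. It respects the filtrations, as it leaves $x$
unchanged.
\end{proof}

We come to the main result of this section.

\begin{Thm} \label{2E}
Let $0 \le e \le d-1$, and let $K = \bigoplus_q K_q \subset IH_*(L)$ be a
Lagrangian with $K_q = 0$ for $q \le d-e-1$. Then there are a compact even space
$N$ with boundary $L$, and a closed subset $N_\infty \subset N - L$, with the
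following properties.
\begin{enumerate}
\item[(1)] $N_\infty$ is a finite union of strata, each of which is homeomorphic
to $\BR^{2l}$ for some $l \le e$.
\item[(2)] There is a homeomorphism $N - N_\infty \cong L \times [0,1)$, which
respects the filtrations and is the identity on $L$.
\item[(3)] The sequence $0 \to K \to IH_*(L) \to IH_*(N) \to 0$ is exact.
\end{enumerate}
\end{Thm}

\begin{proof}
For $d-e \le r \le d$, we construct a good cobordism $U_r$ such that
$IH_*(L) \to IH_*(U_r)$ has kernel $\bigoplus_{q<r} K_q$, and is surjective in
degrees $< r$. Start with $U_{d-e} := L \times [0,1]$.

Given $U_r$, with $r \le d-1$, write $IH_r(U_r) = IH_r(L) \oplus C$, and choose a
basis of $K_r \oplus C$. Apply Construction~\ref{2C} to the images of its
elements, one after the other, and call the result $U_{r+1}$. By
Proposition~\ref{2D}~(a) and (b), each step produces a good cobordism, and divides
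$IH_r$ by the line in question; in particular, the remaining basis elements stay
linearly independent. Furthermore, each step induces a bijection in degrees
$< r$, and an injection in degrees $> r$. So $U_{r+1}$ has the required
properties.

Write $\partial U_d = L \sqcup A$, and put
\[
N := U_d \cup_A cA \; .
\]
The complement of the vertex in $N$ is homeomorphic to $U_d - A$, compatibly with
the filtrations. Apply Proposition~\ref{2D}~(c) to the handles in reverse order.
Each time, we remove one closed stratum, which is a cell of dimension
$2d-2r \le 2e$, and we end with $L \times [0,1)$. Let $N_\infty$ be the union of
the vertex and of these strata. Then (1) and (2) hold.

By (B), the map $IH_q(U_d) \to IH_q(N)$ is bijective for $q < d$, and surjective
for $q = d$. For $q < d$, all classes in $IH_q(N)$ therefore come from
$L = \partial N$, and pair to zero with $IH_{2d-q}(N)$. The pairing on $IH_d(N)$
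is zero as well, since $U_d$ is good. So the pairing on $IH_*(N)$ vanishes. By
(C), the map $IH_*(L) \to IH_*(N)$ is surjective, and its kernel is a Lagrangian.
This Lagrangian agrees with $K$ in degrees $q \le d-1$. Passing to orthogonals,
it agrees with $K$ in the degrees $2d-1-q$, too.
\end{proof}

\begin{Rem}
For $e = d-1$, the only condition on the Lagrangian is $K_0 = 0$. By (C), the
kernel of $IH_*(L) \to IH_*(N)$ is a Lagrangian of this kind, for any compact
even space $N$ with boundary $L$. So Theorem~\ref{2E} describes all possible
kernels.
\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geometric realization}
\label{3}

Let $X$ be a smooth $\BC$-scheme of pure dimension $d \ge 1$. Cohomology is now
taken with coefficients in a field $F \subset \BR$. Boundary cohomology is part
of an exact sequence of mixed Hodge structures
\begin{equation} \label{E1}
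\partial H^{n-1}(X) \stackrel{\partial}{\longto} H^n_c(X) \longto H^n(X)
\longto \partial H^n(X) \stackrel{\partial}{\longto} H^{n+1}_c(X) \; .
\end{equation}
Let $Y$ be a smooth compactification of $X$, with complement $Z$. There is a
second exact sequence of mixed Hodge structures
\begin{equation} \label{E2}
H^n(Z) \longto \partial H^n(X) \longto H^{n+1}_Z(Y) \longto H^{n+1}(Z) \; ,
\end{equation}
in which $H^n(Z)$ is of weights $\le n$, and $H^{n+1}_Z(Y)$ is of weights
$\ge n+1$ \cite[proof of Thm.~5.7]{W}. Consequently,
\begin{equation} \label{E3}
V^n := \imm \bigl( H^n(Z) \to \partial H^n(X) \bigr) = W_n \, \partial H^n(X) \; .
\end{equation}

We say that a factorization
$H^n_c(X) \stackrel{f}{\to} H \stackrel{g}{\to} H^n(X)$ of the canonical map
\emph{realizes} $H^n_{!*}(X)$ if there is an isomorphism $H \cong H^n_{!*}(X)$
transforming $(f,g)$ into $(i,\pi)$.

\begin{Lem} \label{3A}
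A factorization $(H,f,g)$ through a finite dimensional $F$-vector space realizes
$H^n_{!*}(X)$ if and only if
\[
\ker(f) = W_{n-1}H^n_c(X) \; , \quad \imm(g) = W_n H^n(X) \; , \quad
\ker(g) \subset \imm(f) \; .
\]
The same is true in the category of Hodge structures, for $H$ pure and
polarizable of weight $n$.
\end{Lem}

\begin{proof}
By \cite[Thm.~3.8]{W}, we may replace $H^n_{!*}(X)$ with $\CH(u_n)$, which
satisfies the three conditions. The first two conditions say that $(f,g)$ induces
a factorization of $u_n$ as a monomorphism followed by an epimorphism. In any
semi-simple Abelian category, such a factorization is isomorphic to
$\CH(u_n) \oplus H'$, with the zero maps to and from $H'$ \cite[Thm.~3.7]{W}. The
third condition then forces $H' = 0$.
\end{proof}

A \emph{geometric realization} of $H^*_{!*}(X)$ is a space as demanded in
\cite[Question~5.1]{W}. Thus, it is an open, dense immersion $j$ of $X(\BC)$ into
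a compact space $X^{!*}$, stratified into topological manifolds of even
dimension, among which $X(\BC)$, and satisfying the hypothesis of
\cite[2.1.16]{BBD}, such that
\[
H^n_c(X) \stackrel{j_*}{\longto} IH^n(X^{!*}) := H^n(X^{!*},j_{!*}F)
\stackrel{j^*}{\longto} H^n(X)
\]
realizes $H^n_{!*}(X)$ for all $n$. Here, $j_{!*}F$ stands for
$(j_{!*}F[d])[-d]$. Compact even spaces of dimension $2d$ meet the topological
requirements, being triangulated compatibly with their strata and locally
trivial along them. For such spaces, $j_{!*}F = \CI \otimes F$.

\begin{Thm} \label{3B}
For every smooth $\BC$-scheme $X$ of pure dimension $d \ge 1$, there is a
geometric realization $X^{!*}$ of $H^*_{!*}(X)$. It can be chosen independently
of $F$, as a compact even space with regular part $X(\BC)$, all of whose other
strata are open cells.
\end{Thm}

This is the case $e = d-1$ of the following result. Indeed, for that value of
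$e$, condition~(5) below always holds, as $H^n_Z(Y) = 0$ for $n \le 1$.

\begin{Thm} \label{3C}
For $0 \le e \le d-1$, the following are equivalent.
\begin{enumerate}
\item[(1)] There is a geometric realization $X^{!*}$ of $H^*_{!*}(X)$, such that
$X^{!*} - X(\BC)$ is of dimension $\le 2e$.
\item[(2)] There is a compact even space with regular part $X(\BC)$, whose other
strata are open cells of dimension $\le 2e$, and which is a geometric
realization of $H^*_{!*}(X)$ for every $F$.
\item[(3)] $\partial H^n(X)$ is of weights $\le n$, for all $n \le d-e-1$.
\item[(4)] $\partial H^n(X)$ is of weights $\ge n+1$, for all $n \ge d+e$.
\item[(5)] For one, or equivalently for every smooth compactification $Y$ of $X$,
with complement $Z$, the map $H^n_Z(Y) \to H^n(Z)$ is injective for all
$n \le d-e$.
\end{enumerate}
\end{Thm}

\begin{proof}
We may assume that $X$ is not proper. The equivalence of (3) and (5), for any
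$Y$, follows from the exact sequence \eqref{E2} and from formula \eqref{E3}.

Fix $Y$ such that $Z$ is a divisor with normal crossings, and let $T$ be a closed
regular neighbourhood of $Z(\BC)$ in $Y(\BC)$ \cite{Du}. It is a compact, smooth
manifold with boundary $L$. It retracts by deformation onto $Z(\BC)$, and
$T - Z(\BC) \cong L \times [0,1)$. Let $X_0$ be the complement in $Y(\BC)$ of the
interior of $T$, with the PL structure given by a smooth triangulation. Then
\[
X(\BC) \cong X_0 \cup_L \bigl( L \times [0,1) \bigr) \; .
\]
We have $\partial H^*(X) = H^*(L)$, and the sequence \eqref{E1} is that of the
pair $(X_0,L)$. The space $V = \bigoplus_n V^n$ is the image of $H^*(T)$ in
$H^*(L)$. It is therefore a Lagrangian: $V^{2d-1-n}$ is the orthogonal of $V^n$.
By formula \eqref{E3}, conditions (3) and (4) are equivalent.

Let us show that (3) implies (2). As $Z(\BC)$ is of real codimension two, every
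connected component $T_\lambda$ of $T$ has a connected boundary $L_\lambda$. The
kernel $K_\lambda$ of $H_*(L_\lambda,\BQ) \to H_*(T_\lambda,\BQ)$ is a Lagrangian,
and $V$ is the annihilator of $\bigoplus_\lambda K_\lambda$. Condition (3) says
that the $K_\lambda$ vanish in degrees $\le d-e-1$. Apply Theorem~\ref{2E} to each
pair $(L_\lambda,K_\lambda)$. Let $N$ be the disjoint union of the resulting
spaces, oriented compatibly with $X_0$, and put
\[
X^{!*} := X_0 \cup_L N \; .
\]
This is a compact even space. By Theorem~\ref{2E}~(1) and (2), its regular part
is identified with $X(\BC)$, and its other strata are open cells of dimension
$\le 2e$. By Theorem~\ref{2E}~(3),
\[
IH^n(N) \longto H^n(L) \quad \text{is injective, with image } V^n \; .
\]
We check the three conditions of Lemma~\ref{3A}. By excision,
$IH^n(X^{!*},N) = H^n(X_0,L) = H^n_c(X)$, whence an exact sequence
\[
IH^{n-1}(N) \longto H^n_c(X) \stackrel{j_*}{\longto} IH^n(X^{!*})
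\longto IH^n(N) \; .
\]
It shows that $\ker(j_*) = \partial (W_{n-1} \partial H^{n-1}(X))$. The space
$W_{n-1}H^n_c(X)$ maps to zero in $H^n(X)$, so it lies in the image of
$\partial$. Since $\partial$ is strict for the weight filtrations,
$\ker(j_*) = W_{n-1}H^n_c(X)$.

By the Mayer--Vietoris sequence, $\imm(j^*)$ is the inverse image of
$V^n = W_n \partial H^n(X)$ in $H^n(X)$. By strictness, this is the sum of
$W_n H^n(X)$ and of the image of $H^n_c(X)$. The second space is contained in the
first, so $\imm(j^*) = W_n H^n(X)$.

Finally, let $x \in \ker(j^*)$. Then $x$ restricts to zero on $L$. By injectivity
of $IH^n(N) \to H^n(L)$, it restricts to zero on $N$. Hence $x \in \imm(j_*)$.
This proves (2).

Clearly (2) implies (1). Assume (1), and let $\iota$ be the closed immersion of
$X^{!*} - X(\BC)$. The complex $\iota^! j_{!*}F[d]$ lies in perverse degrees
$\ge 1$ \cite[Cor.~1.4.24]{BBD}. As the strata of its support are of dimension
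$\le 2e$, it lies in ordinary degrees $\ge 1-e$. Thus the cohomology of
$\iota^! j_{!*}F$ vanishes in degrees $\le d-e$. It follows that $j^*$ is
injective in degrees $\le d-e$, and surjective in degrees $\le d-e-1$.

Let $n \le d-e-1$. By Lemma~\ref{3A}, surjectivity in degree $n$ means that
$H^n(X)$ is of weight $n$. Injectivity in degree $n+1$ implies that the kernel of
$H^{n+1}_c(X) \to H^{n+1}(X)$ equals $\ker(j_*) = W_n H^{n+1}_c(X)$. By the exact
sequence \eqref{E1}, $\partial H^n(X)$ is of weights $\le n$. This is (3).
\end{proof}

\begin{Exs}
(a)~Let $X = \BA^a_\BC \times \BP^b_\BC$, with $a \ge 1$. We have
$L = \BS^{2a-1} \times \BP^b(\BC)$, and the first degree $n$ in which
$\partial H^n(X)$ has a weight $> n$ is $2a-1$. The least possible dimension of
$X^{!*} - X(\BC)$ is therefore $2 \max(0,b-a+1)$. \\[0.1cm]
(b)~Singularities cannot be avoided in Theorem~\ref{3B}. Let $X$ be the total
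space of a line bundle of non-zero degree on an elliptic curve. Then
$\pi : H^n_{!*}(X) \to H^n(X)$ is an isomorphism for $n = 1,2$. If $X^{!*}$ were
a rational homology manifold, then $H^2(X^{!*})$ would be a line, generated by a
product of two classes of degree one. The square of such a product is zero,
contradicting Poincar\'e duality.
\end{Exs}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The motive}
\label{4}

We begin in the setting of \cite[Sect.~2]{W}. Let $\CC$ be a triangulated
category with a bounded weight structure, and $u : M_- \to M_+$ a morphism from
an object of weights $\le 0$ to an object of weights $\ge 0$. By
\emph{orthogonality}, we mean the vanishing of all morphisms from objects of
weights $\le n$ to objects of weights $\ge n+1$.

\begin{Def} \label{4A}
A \emph{weight factorization} of $u$ is a factorization $u = \pi i$ through an
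object $M$ of weight zero, for which there are exact triangles
\[
M_- \stackrel{i}{\longto} M \stackrel{b}{\longto} B \longto M_-[1]
\quad \text{and} \quad
A \stackrel{a}{\longto} M \stackrel{\pi}{\longto} M_+ \longto A[1] \; ,
\]
with $B$ of weights $\le 0$ and $A$ of weights $\ge 0$. We put
$\delta := ba : A \to B$.
\end{Def}

Such a factorization is \emph{minimal} in the sense of \cite[Def.~2.3]{W} if and
only if $\delta$ belongs to the radical, \emph{i.e.}, if $\id_A - \gamma\delta$
is invertible for all $\gamma : B \to A$. The radical is a two-sided ideal of
$\CC$.

\begin{Prop} \label{4B}
Let $(M,i,\pi)$ and $(M',i',\pi')$ be weight factorizations of $u$, the first of
which is minimal. Then there is an isomorphism $M' \cong M \oplus M''$, under
which $i' = (i,0)$ and $\pi' = (\pi,0)$.
\end{Prop}

\begin{proof}
Since $\Hom(B[-1],M') = 0$, there is $\varphi : M \to M'$ with $\varphi i = i'$.
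Then $(\pi - \pi'\varphi) i = 0$, so $\pi - \pi'\varphi = \psi b$ for some
$\psi : B \to M_+$. Since $\Hom(B,A'[1]) = 0$, we have $\psi = \pi'\chi$ for some
$\chi : B \to M'$. Replacing $\varphi$ with $\varphi + \chi b$, we achieve both
$\varphi i = i'$ and $\pi'\varphi = \pi$. In the same way, we get a morphism of
factorizations $\varphi' : M' \to M$.

The endomorphism $\epsilon := \varphi'\varphi - \id_M$ satisfies $\epsilon i = 0$
and $\pi\epsilon = 0$. So it can be written both as $\beta b$ and as $a\gamma$,
and $\epsilon^2 = \beta\delta\gamma$ belongs to the radical. Hence
$\id_M - \epsilon^2$ is invertible, and so is
$\varphi'\varphi = \id_M + \epsilon$. Composing $\varphi'$ with the inverse, we may
assume that $\varphi'\varphi = \id_M$. Now take $M'' := \ker(\varphi')$.
\end{proof}

Let $k$ and $F$ be fields of characteristic zero, and $X$ a smooth $k$-scheme of
pure dimension $d$. An \emph{absolute intersection motive} $M^{!*}(X)$ is a
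minimal factorization of $\Mgm(X) \to \Mcgm(X)$ in $DM_{gm}(k)_F$
\cite[Def.~2.5]{W}. Write $M^\vee := M^*(d)[2d]$ for the twisted dual of a motive
$M$; this operation reverses the weights.

Let $j : X \to Y$ be a smooth compactification, with complement $Z$. Motives of
proper schemes are of weights $\ge 0$ \cite[Cor.~1.14]{W0}. So the localization
triangle and its dual \cite[Prop.~4.1.5, Thm.~4.3.7]{V2} make
$(\Mgm(Y),j_*,j^*)$ a weight factorization, with
\[
A = \Mgm(Z) \quad \text{and} \quad B = \Mgm(Z)^\vee \; .
\]
Likewise, for $k = \BC$ and $F \subset \BR$, the complex of Hodge structures
$R\Gamma(Y)$ is a weight factorization of $R\Gamma_c(X) \to R\Gamma(X)$. The
minimal factorization of that morphism is the absolute Hodge theoretic
intersection complex $R\Gamma_{!*}(X)$ \cite[Def.~2.6]{W}. Proposition~\ref{4B}
thus gives the following strengthening of \cite[Cor.~3.11]{W}.

\begin{Cor} \label{4C}
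The complex $R\Gamma_{!*}(X)$ is a direct factor of $R\Gamma(Y)$, compatibly with
the factorizations. If $M^{!*}(X)$ exists, then it is a direct factor of
$\Mgm(Y)$ in the same sense.
\end{Cor}

For $k = \BC$ and $F \subset \BR$, write $H^n(M)$ for the cohomology of the
Hodge theoretic realization of a motive $M$. It is contravariant in $M$. It is of
weights $\le n$ if $M$ is of weights $\ge 0$, and of weights $\ge n$ if $M$ is of
weights $\le 0$ \cite[Ex.~1.13]{W}.

\begin{Thm} \label{4D}
Assume that $X$ has a smooth compactification $Y$ whose complement $Z$ satisfies
$2 \dim Z \le d+1$. This is always the case if $d \le 3$. \\[0.1cm]
(a)~The absolute intersection motive $M^{!*}(X)$ exists. \\[0.1cm]
(b)~If $k = \BC$ and $F \subset \BR$, then $H^n(M^{!*}(X))$ realizes
$H^n_{!*}(X)$ in the category of Hodge structures, for all $n$.
\end{Thm}

As in the examples of \cite[Sect.~4]{W}, we shall split off from $\Mgm(Y)$ a
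factor on which $\delta$ is invertible. No hypothesis on the motive of $Z$ is
needed, because all morphisms $B \to A$ come from cycles of codimension at most
one.

\begin{proof}
First, there are a smooth, projective $S$ of dimension $\le \dim Z$, and a
morphism $t : \Mgm(S) \to A = \Mgm(Z)$ whose cone is of weights $\ge 1$. Indeed,
take $Z$ reduced, and choose $\widetilde Z \to Z$, with $\widetilde Z$ smooth and
projective of dimension $\le \dim Z$, which is an isomorphism outside a closed
subset $Z'$ of smaller dimension. Let $Z''$ be the inverse image of $Z'$. The cone
of $\Mgm(\widetilde Z) \oplus \Mgm(Z') \to \Mgm(Z)$ is $\Mgm(Z'')[1]$
\cite[Prop.~4.1.3]{V2}, which is of weights $\ge 1$. Now apply induction to $Z'$.

By orthogonality, any morphism $B \to A$ lifts along $t$, and any morphism
$B \to \Mgm(S)$ extends along $t^\vee : B \to \Mgm(S)^\vee$. So the map
$x \mapsto t x t^\vee$ is a surjection
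\[
\tilde I := \Hom \bigl( \Mgm(S)^\vee,\Mgm(S) \bigr) = CH_d(S \times_k S)_F
\longto I := \Hom(B,A) \; .
\]
Put $\tilde\delta := t^\vee \delta t$. The products $x * y := x\tilde\delta y$ on
$\tilde I$ and $x * y := x\delta y$ on $I$ turn it into a morphism of associative
algebras, not necessarily with unit.

Let $\tilde J \subset \tilde I$ be the ideal of classes which are algebraically
trivial over $\bar k$. By hypothesis, $S \times_k S$ is of dimension $\le d+1$, so
its $d$-cycles are of codimension zero or one on each component. By the theorem
of N\'eron--Severi, $\tilde I / \tilde J$ is finite dimensional. For
$x \in \tilde J$, the endomorphism $x\tilde\delta$ of $\Mgm(S)$ is algebraically
trivial over $\bar k$. Such endomorphisms are nilpotent, by the theorem of
Voevodsky and Voisin \cite{V1,Vo}, and since base change to $\bar k$ is injective
on Chow groups with coefficients in $F$. So $\tilde J$ is a nil ideal.

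Thus, $I$ is finite dimensional modulo a nil ideal. Let $J \subset I$ be the
inverse image of the nilpotent radical of that quotient. Then $J$ is a nil ideal,
and $I/J$ is semi-simple of finite dimension, so it has a unit (possibly zero).
Idempotents lift modulo nil ideals. Let $\epsilon = \epsilon\delta\epsilon \in I$
be a lift of the unit.

The endomorphisms $\epsilon\delta$, $a\epsilon b$ and $\delta\epsilon$ of $A$,
$\Mgm(Y)$ and $B$ are idempotent. The morphisms $a$ and $b$ intertwine them, and
induce isomorphisms between their images, with inverses $\epsilon b$ and
$a\epsilon$. Denote their kernels by $A'$, $M'$ and $B'$. Since $b j_* = 0$ and
$j^* a = 0$, both $j_*$ and $j^*$ factor through $M'$. Removing the images of the
idempotents from the two triangles, we see that $(M',j_*,j^*)$ is a weight
factorization. Its associated morphism is the restriction
$\delta' : A' \to B'$ of $\delta$.

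Any $\gamma : B' \to A'$, viewed as an element of $I$, satisfies
$\epsilon * \gamma = \epsilon\delta\gamma = 0$. Hence $\gamma \in J$, and
$\gamma\delta'$ is nilpotent. So $\delta'$ belongs to the radical. This proves
(a), with $M^{!*}(X) = M'$.

For (b), we claim that $H^*(\delta') = 0$. The map $H^*(\tilde\delta)$ is defined
over $\BQ$, and polarizable pure Hodge structures form a semi-simple category. So
there is a morphism $h$ of graded rational Hodge structures with
\[
H^*(\tilde\delta) \, h \, H^*(\tilde\delta) = H^*(\tilde\delta) \; .
\]
It corresponds to a Hodge class in $H_{2d}(S \times S,\BQ)$. On each component,
this class is of cohomological degree $0$ or $2$. By the Lefschetz theorem on
$(1,1)$-classes, $h = H^*(x)$ for some $x \in \tilde I$. Put $\gamma := t x t^\vee$
and $\theta := \delta - \delta\gamma\delta$. Then $H^*(t^\vee \theta t) = 0$.

As the cone of $t$ is of weights $\ge 1$, the map $H^n(t)$ is injective on
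$\Gr^W_n$, and dually, $H^n(t^\vee)$ is surjective on $\Gr^W_n$. So
$\Gr^W_n H^n(\theta) = 0$. The source of $H^n(\theta)$ is of weights $\ge n$, and
its target is of weights $\le n$. Hence $H^n(\theta) = 0$. The component
$A' \to B'$ of $\theta$ equals $\delta'(\id_{A'} - \gamma'\delta')$, where $\gamma'$
is the component $B' \to A'$ of $\gamma$. The second factor being invertible, our
claim follows.

Now consider the exact sequences
\begin{gather*}
H^{n-1}(A') \longto H^n_c(X) \stackrel{f}{\longto} H^n(M') \longto H^n(A') \; , \\
H^n(B') \longto H^n(M') \stackrel{g}{\longto} H^n(X) \longto H^{n+1}(B') \; .
\end{gather*}
Here, $H^n(M')$ is pure of weight $n$, while $H^{n-1}(A')$ and $H^{n+1}(B')$ are
of weights $\le n-1$ and $\ge n+1$, respectively. This gives the first two
conditions of Lemma~\ref{3A}. The third is equivalent to $H^n(\delta') = 0$.
\end{proof}

We conclude by showing what an extension of Theorem~\ref{4D} to all $X$ would
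entail. Let $k = \BC$ and $F = \BQ$.

\begin{Prop} \label{4E}
Let $S$ be smooth and projective of pure dimension $s$, let $\CL$ be an ample line
bundle on $S$, and $1 \le r \le s$. Let $X$ be the total space of
$\CL^{\oplus r}$. Assume that $M^{!*}(X)$ exists, and that its cohomology realizes
$H^{s+r}_{!*}(X)$. Then the inverse of the isomorphism
\[
c_1(\CL)^r : H^{s-r}(S)(-r) \longto H^{s+r}(S)
\]
is induced by an algebraic correspondence.
\end{Prop}

\begin{proof}
By homotopy invariance and duality, $\Mgm(X) = \Mgm(S)$ and
$\Mcgm(X) = \Mgm(S)(r)[2r]$. The map $H^*_c(X) \to H^*(X)$ is multiplication by
the Euler class $c_1(\CL)^r$. By the hard Lefschetz theorem, it is bijective in
degree $n := s+r$, so $\CH(u_n) = \imm(u_n)$. By assumption, the two morphisms
\[
\Mgm(X) \stackrel{i}{\longto} M^{!*}(X) \stackrel{\pi}{\longto} \Mcgm(X)
\]
therefore induce isomorphisms on $H^n$.

Both $\Mgm(X)$ and $\Mcgm(X)$ are of weight zero. By orthogonality, the last
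arrows of the two triangles in Definition~\ref{4A} vanish. So $i$ has a left
inverse $\lambda$, and $\pi$ has a right inverse $\rho$. The morphism of Chow
motives $\lambda\rho : \Mgm(S)(r)[2r] \to \Mgm(S)$ induces the inverse of
$H^n(\pi i)$.
\end{proof}

\begin{Rem}
The conclusion of Proposition~\ref{4E}, for all $r$, is equivalent to the
standard conjecture of Lefschetz type for $S$ \cite[Thm.~2.9]{Kl}. It is trivial
for $r = s$, and known for $r = s-1$ \cite[Thm.~2A9]{Kl}. For $s = 3$, only $r=1$
remains. Then $d = 4$, and $X$ has a smooth compactification with
$2 \dim Z = d+2$. Thus, relaxing either bound of Theorem~\ref{4D} by one would
prove that conjecture for all smooth, projective complex threefolds.
\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
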